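\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{The extremals of linear functionals on $H^p$ spaces with $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the functions at which bounded linear functionals on $H^p$, $0<p<1$, attain their norm. Up to M\"obius transformations and normalization, their logarithms form a set which lies between two balls of the H\"older--Zygmund space $\Lambda_{1/p-1}$. In particular, every extremal is comparable to a reproducing kernel, with constants depending only on $p$. We also characterize the measures on the unit circle which satisfy the sub-mean value inequality for some $p<1$, find the norm of every functional up to a factor $1-3p$, and prove that all extremals in the Bergman space $A^p$ are bounded.
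\end{abstract}

\maketitle

\section{Introduction}
Let $H^p$ be the Hardy space of the unit disc $\D$, with
\[\|f\|_{H^p}^p=\int_\T |f|^p\,dm,\]
where $m$ is normalized arc length on the unit circle $\T$. The linear extremal problem for a bounded linear functional $L\neq0$ on $H^p$ asks for $\|L\|$ and for the \emph{extremals} of $L$, that is, the functions $f$ with $\|f\|_{H^p}=1$ and $L(f)=\|L\|$. We write $\E_p$ for the set of functions which are extremal for at least one functional.

When $1\leq p<\infty$, such problems are treated by duality (see \cite[Ch.~8]{Duren}), and the Hahn--Banach theorem shows that $\E_p$ is the whole unit sphere. From now on we assume that $0<p<1$ and set
\[s=\frac1p-1.\]
Duren, Romberg and Shields \cite{DRS} identified the dual of $H^p$ with the space $\Lambda_s$ of analytic functions that are H\"older--Zygmund smooth of order $s$ up to the boundary. Their identification is not isometric, so it does not locate the extremals.

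Until recently, the extremals had been studied only for special functionals. If $L(f)$ depends only on the first $k+1$ Taylor coefficients of $f$, then work of Kabaila \cite{Kabaila} and Khavinson \cite{Khavinson} shows that every extremal has the form
\begin{equation}\label{eq:finite}
f(z)=B(z)\prod_{j=1}^k(1+\overline{\alpha_j}z)^{2/p},\qquad |\alpha_j|\leq1,
\end{equation}
where $B$ is a constant multiple of a finite Blaschke product. The norm $C(k,p)$ of the $k$th coefficient functional was found for $k=1$ in \cite{BBSS}. Brevig and Saksman \cite{BS} gave a variational proof of \eqref{eq:finite}, used it to compute $C(2,p)$ and $C(3,2/3)$, and conjectured that the extremals for $C(k,p)$ have no zeros in $\D$. Brevig and S\o vik \cite{BSo} have confirmed this by proving that every function in $\E_p$ is outer. As far as we know, no other restriction on $\E_p$ has been found.

The purpose of this paper is to determine $\E_p$ up to the values of two constants. For $a$ in $\D$, set
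\[b_a(z)=\frac{a-z}{1-\overline{a}z},\qquad K_a(z)=\frac{(1-|a|^2)^{1/p}}{(1-\overline{a}z)^{2/p}},\qquad U_af=K_a\cdot(f\circ b_a).\]
The operator $U_a$ is an isometric involution of $H^p$, so it preserves $\E_p$. The normalized reproducing kernel $K_a=U_a1$ is the extremal for evaluation at $a$.

\begin{theorem}\label{thm:main}
For $0<p<1$ there are positive constants $M_p$ and $\delta_p$ with the following properties.
\begin{enumerate}
\item[(a)] Every $f$ in $\E_p$ can be written as $f=U_ae^g$, where $a$ is in $\D$ and $\|g\|_{\Lambda_s}\leq M_p$.
\item[(b)] If $a$ is in $\D$ and $\|g\|_{\Lambda_s}\leq\delta_p$, then $U_ae^g/\|e^g\|_{H^p}$ is the unique extremal of some bounded linear functional on $H^p$.
\end{enumerate}
\end{theorem}

Thus every extremal belongs to $\Lambda_s$, has no zeros in the closed disc, and satisfies
\begin{equation}\label{eq:comparable}
e^{-M_p}|K_a(z)|\leq|f(z)|\leq e^{M_p}|K_a(z)|,\qquad |z|\leq1,
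\end{equation}
for some $a$. Nothing beyond boundedness is assumed about $L$, and the constants do not depend on $L$. Modulo the operators $U_a$, the extremals of all functionals lie in a single compact subset of the disc algebra. Part (b) shows that no smaller linear space can take the place of $\Lambda_s$.

If $p$ is allowed to vary, the description becomes exact. We will see in Lemma~\ref{lem:dictionary} that $\E_p$ consists of the outer functions of unit norm for which the measure $d\mu=|f|^p\,dm$ satisfies the sub-mean value inequality
\begin{equation}\label{eq:J}
\left|\int_\T\varphi\,d\mu\right|^p\leq\int_\T|\varphi|^p\,d\mu
\end{equation}
for every analytic polynomial $\varphi$. For exponents $p\geq1$ this inequality holds for all probability measures.

\begin{theorem}\label{thm:measures}
Let $\mu$ be a probability measure on $\T$ which is not a point mass. There is some $0<p<1$ such that \eqref{eq:J} holds for every analytic polynomial $\varphi$ if and only if $d\mu=w\,dm$, where $w$ is strictly positive and H\"older continuous.
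\end{theorem}

Equivalently, if $h$ is an outer function of unit norm in $H^2$, then $h^{2/p}$ is in $\E_p$ for some $p<1$ precisely when $h$ is H\"older continuous and zero-free in the closed disc.

Our third result gives the value of every linear extremal problem, with a relative error which tends to zero with $p$.

\begin{theorem}\label{thm:kernels}
For $0<p<1/3$ and every bounded linear functional $L$ on $H^p$,
\[(1-3p)\|L\|\leq\sup_{a\in\D}|L(K_a)|\leq\|L\|.\]
The factor $1-3p$ cannot be improved beyond $1-p/4+O(p^2)$.
\end{theorem}

The supremum is one of the standard equivalent norms on $\Lambda_s$, so with this norm the Duren--Romberg--Shields duality is asymptotically isometric as $p\to0$.

Finally we turn to the Bergman space $A^p$ of analytic functions in $L^p(\D,dA)$, where $dA$ is normalized area measure. Extremals are defined as before. For $1<p<\infty$, Ryabykh \cite{Ryabykh} proved that the extremal belongs to $H^p$ if the functional is generated by a function in $H^{p/(p-1)}$. For $p<1$ we obtain more, and need no hypothesis on the functional.

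\begin{theorem}\label{thm:bergman}
For $0<p<1$ there is a constant $C_p$ such that every extremal $f$ of a non-trivial bounded linear functional on $A^p$ satisfies $|f|\leq C_p|K_a|^2$ in $\D$ for some $a$ in $\D$. In particular, $f$ is bounded.
\end{theorem}

We start from the variational method of F.~Riesz \cite{Riesz}, which was used to first order in \cite{BS}. Its second order term says that the Hankel form with symbol $\overline{h}/h$, where $h=f^{p/2}$, has first singular value $1$ and second singular value at most $p/(2-p)$. The Adamyan--Arov--Krein theorem converts this gap into an approximation with a single pole, and that pole is the point $a$ in Theorem~\ref{thm:main}. This step is modelled on the proof of the Helson--Szeg\H{o} theorem \cite{HS}. It improves the trivial growth estimate for $f$ by a small power. Since $p<1$, the first order equation then amplifies the gain until $f$ is bounded.

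Section~\ref{sec:prelim} collects the background and the variational lemmas. Theorems~\ref{thm:main}--\ref{thm:bergman} are proved, in this order, in Sections~\ref{sec:main}--\ref{sec:bergman}. Some consequences and open problems are discussed in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}
Along with $s$, we use the abbreviations
\[q=\frac2p-1\qquad\text{and}\qquad\kappa=\frac1q=\frac{p}{2-p}<1.\]
Unless otherwise stated, $C$ denotes constants which depend only on $p$. The inner product of $L^2(\T)$ is $\langle\cdot,\cdot\rangle$, and $P_a=|K_a|^p$ is the Poisson kernel on $\T$. We use the basic theory of Hardy spaces \cite{Duren} freely, including the density of the polynomial multiples of an outer function.

For $t>0$, $n=\lfloor t\rfloor+1$ and $g$ analytic in $\D$, define
\begin{align*}
\|g\|_{\Lambda_t}&=\sup_{z\in\D}|g(z)|+\sup_{z\in\D}\,(1-|z|)^{n-t}|g^{(n)}(z)|,\\
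\|g\|_{B_t}&=\int_\D|g(z)|(1-|z|)^{t-1}\,dA(z).
\end{align*}
Up to an equivalent norm $\Lambda_t$ is a Banach algebra, and it is compactly embedded in the disc algebra. For $t<1$ it consists of the analytic functions which are H\"older continuous of order $t$. If $h$ is in $\Lambda_t$ and $|h|\geq c>0$, then by the chain rule the branch of $\log h$ with $|\mim\log h(0)|\leq\pi$ is in $\Lambda_t$, with norm bounded in terms of $t$, $c$ and $\|h\|_{\Lambda_t}$. We also recall the elementary estimate
\begin{equation}\label{eq:FR}
\int_\D\frac{(1-|z|)^{t-1}}{|1-\overline{a}z|^{n+1}}\,dA(z)\leq C_t(1-|a|)^{t-n}.
\end{equation}

By the theorems of Hardy and Littlewood \cite{HL} and of Duren, Romberg and Shields \cite{DRS}, every $g$ in $H^p$ and every bounded linear functional $L$ on $H^p$ satisfy
\begin{equation}\label{eq:DRS}
\|g\|_{B_s}\leq C\|g\|_{H^p}\qquad\text{and}\qquad|L(g)|\leq C\|L\|\,\|g\|_{B_s}.
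\end{equation}
It is also proved in \cite{DRS} that $\Lambda_t$ is the dual of $B_t$. In particular,
\begin{equation}\label{eq:pairing}
|\langle g,\varphi\rangle|\leq C_t\|g\|_{B_t}\|\varphi\|_{\Lambda_t},\qquad g\in H^\infty.
\end{equation}

The first assertion of the next lemma is essentially \cite[Lem.~3]{BS}.

\begin{lemma}\label{lem:variation}
Let $(X,d\nu)$ be either $(H^p,dm)$ or $(A^p,dA)$. Let $f$ be an extremal of a functional $L$ of norm $1$ on $X$, and set $d\mu=|f|^p\,d\nu$. If $\psi$ is in $L^\infty(\nu)$ and $\psi f$ is in $X$, then
\begin{equation}\label{eq:first}
L(\psi f)=\int\psi\,d\mu.
\end{equation}
If in addition $\int\psi\,d\mu=0$, then
\begin{equation}\label{eq:second}
\left|\int\psi^2\,d\mu\right|\leq\kappa\int|\psi|^2\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
For $|x|\leq1/2$ we have, with an absolute implied constant,
\begin{equation}\label{eq:taylor}
|1+x|^p=1+p\mre x+\frac p4\big(p|x|^2-(2-p)\mre (x^2)\big)+O(|x|^3).
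\end{equation}
Since $\|L\|=L(f)=1$, every complex number $\lambda$ satisfies
\[|1+\lambda L(\psi f)|^p\leq\int|1+\lambda\psi|^p\,d\mu.\]
Let $\lambda\to0$ along an arbitrary ray. The terms of first order give \eqref{eq:first}. If $\int\psi\,d\mu=0$, the left-hand side equals $1$ and the terms of second order give \eqref{eq:second}.
\end{proof}

The outerness in the following lemma is the theorem of Brevig and S\o vik, who mention in \cite{BSo} that its first proof was also variational.

\begin{lemma}\label{lem:dictionary}
A function $f$ of unit norm is in $\E_p$ if and only if it is outer and $d\mu=|f|^p\,dm$ satisfies \eqref{eq:J}. Every probability measure on $\T$ which satisfies \eqref{eq:J} is either of this form or a point mass.
\end{lemma}

\begin{proof}
Let $f$ be in $\E_p$, with inner factor $I$. Then \eqref{eq:J} follows from \eqref{eq:first}. The function $\psi=\mre I-\int\mre I\,d\mu$ is real and bounded, and $\psi f$ is in $H^p$. As $\kappa<1$, we get $\psi=0$ from \eqref{eq:second}, so $I$ is constant. Conversely, if $f$ is outer and \eqref{eq:J} holds, then $\varphi f\mapsto\int\varphi\,d\mu$ extends from the polynomial multiples of $f$ to a functional of norm $1$ on $H^p$, and $f$ is an extremal.

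Now let $d\mu=w\,dm+d\mu_{\mathrm{sing}}$ be any probability measure satisfying \eqref{eq:J}. The inequality extends to the closure of the polynomials in $L^2(\mu)$. If this closure contains the indicator function of a set $E$, then $\mu(E)^p\leq\mu(E)$, so $\mu(E)$ is $0$ or $1$. By the Szeg\H{o}--Kolmogorov--Krein theorem (see \cite[Part~A]{Nikolski}), the closure contains $L^2(\mu_{\mathrm{sing}})$, and it equals $L^2(\mu)$ unless $\log w$ is integrable. If $\mu$ is not a point mass, it follows that $\mu_{\mathrm{sing}}=0$ and that $\log w$ is integrable. Hence $w=|f|^p$ for an outer function $f$.
\end{proof}

A functional need not have an extremal. As in \cite{BSo}, we get around this by considering $L_r(g)=L(g(r\,\cdot))$ for $0<r<1$. By Montel's theorem $L_r$ has an extremal, and $\|L_r\|\to\|L\|$ as $r\to1$. The function $g(r\,\cdot)$ is a Poisson average of the rotations of $g$, the integral converging in $B_s$, so \eqref{eq:DRS} gives
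\begin{equation}\label{eq:rotations}
|L_r(g)|\leq\sup_{\zeta\in\T}|L(g(\zeta\,\cdot))|.
\end{equation}
Since $\E_p$ is invariant under rotations, we conclude that
\begin{equation}\label{eq:norming}
\|L\|=\sup_{f\in\E_p}|L(f)|.
\end{equation}

We next turn \eqref{eq:first} into two pointwise inequalities.

\begin{lemma}\label{lem:pointwise}
Let $f$ be an extremal of a functional $L$ of norm $1$ on $H^p$, and suppose that $|L(g)|\leq A\|g\|_{B_t}$ for every $g$ in $H^p$. Let $h=f^{p/2}$ and let $W$ be the Poisson integral of $|f|^p$. For $a$ in $\D$ and $n\geq1$,
\begin{align}
W(a)&\leq2A\int_\D\frac{|f(z)|(1-|z|)^{t-1}}{|1-\overline{a}z|}\,dA(z),\label{eq:W}\\
|h^{(n)}(a)|&\leq n!\,A\int_\D\frac{|h(z)|^q(1-|z|)^{t-1}}{|1-\overline{a}z|^{n+1}}\,dA(z).\label{eq:hn}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:W}, take real parts in \eqref{eq:first} with $\psi(z)=(1+\overline{a}z)/(1-\overline{a}z)$. Next, \eqref{eq:first} states that
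\begin{equation}\label{eq:euler}
\langle g,h\rangle=L(gh^q)
\end{equation}
for $g$ in $hH^\infty$. Both sides are continuous in $g\in H^2$ by H\"older's inequality, and $h$ is outer, so \eqref{eq:euler} holds for every $g$ in $H^2$. The choice $g(z)=n!\,z^n(1-\overline{a}z)^{-n-1}$ yields \eqref{eq:hn}.
\end{proof}

The last lemma of this section provides the amplification mentioned above.

\begin{lemma}\label{lem:bootstrap}
Let $\sigma,A>0$ and let $W$ be a positive harmonic function in $\D$ such that $W(0)\leq A$ and
\[W(a)\leq A\int_\D\frac{W(z)(1-|z|)^{\sigma-1}}{|1-\overline{a}z|}\,dA(z),\qquad a\in\D.\]
Then $W$ is bounded by a constant which depends only on $\sigma$ and $A$.
\end{lemma}

\begin{proof}
In this proof the constants depend on $\sigma$ and $A$. If $|x|\leq1$, then $|1-\rho x|\leq|1-x|+1-\rho$ for $0\leq\rho\leq1$, whence
\[\int_0^1\frac{d\rho}{|1-\rho x|^2}\geq\frac{1}{|1-x|(|1-x|+1)}\geq\frac{1}{3|1-x|}.\]
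Suppose that $W(z)\leq C(1-|z|)^{-\gamma}$ for some $\gamma\geq\sigma/2$. By the last estimate and the Poisson formula,
\[\int_\T\frac{W(r\zeta)}{|1-\overline{a}r\zeta|}\,dm(\zeta)\leq3\int_0^1\frac{W(\rho r^2a)}{1-\rho^2r^2|a|^2}\,d\rho\leq\frac{C}{(1-r|a|)^{\gamma}}\leq C\,\frac{(1-|a|)^{\sigma/2-\gamma}}{(1-r)^{\sigma/2}}.\]
The hypothesis now gives $W(a)\leq C(1-|a|)^{-(\gamma-\sigma/2)}$. By Harnack's inequality we may start with $\gamma=N\sigma/2$, where $N=\lceil2/\sigma\rceil$. After $N$ steps the exponent is $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $f$ be an extremal of a functional $L$ of norm $1$. We write $h=f^{p/2}$, we let $w=|h|^2$ on $\T$, and we let $W$ be the Poisson integral of $w$.

\subsection*{The choice of $a$}
We need the following case of the Adamyan--Arov--Krein theorem (see \cite{AAK} or \cite[Ch.~4]{Peller}). Suppose that $u$ is in $L^\infty(\T)$ and that the bilinear form $\int_\T zg_1g_2u\,dm$ on $H^2\times H^2$ differs from a form of rank one by a form of norm at most $\kappa$. Then there are $a$ in $\D$ and $\Phi$ in $H^\infty$ such that $|u-\Phi/b_a|\leq\kappa$ almost everywhere on $\T$.

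We apply this with $u=\overline{zh}/h$, so that the form is
\[\Gamma(g_1,g_2)=\int_\T g_1g_2\,\frac{\overline{h}}{h}\,dm.\]
The functions $\psi h$ with $\psi$ in $H^\infty$ and $\int\psi w\,dm=0$ are dense in the orthogonal complement $h^\perp$ of $h$ in $H^2$. Hence \eqref{eq:second} gives $|\Gamma(g,g)|\leq\kappa\|g\|_{H^2}^2$ for $g$ in $h^\perp$. By polarization and the parallelogram law, $\Gamma$ has norm at most $\kappa$ on $h^\perp\times h^\perp$. Moreover, $\Gamma(g,h)=\langle g,h\rangle$. If $Q$ is the orthogonal projection onto $h^\perp$, then it follows that
\[\Gamma(g_1,g_2)-\langle g_1,h\rangle\langle g_2,h\rangle=\Gamma(Qg_1,Qg_2),\]
so the theorem applies. Multiplying its conclusion by $zh^2$ and using that $z/b_a(z)=-(1-\overline{a}z)^2/|1-\overline{a}z|^2$ on $\T$, we obtain
\[|w-P_aG_1|\leq\kappa w,\qquad\text{where}\qquad G_1=-\frac{(1-\overline{a}z)^2}{1-|a|^2}h^2\Phi\in H^1.\]

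Now replace $f$ by $U_af$ and $L$ by $L\circ U_a$. This replaces $w$ by $P_a\cdot(w\circ b_a)$. Since $P_a\cdot(P_a\circ b_a)=1$, the $H^1$ function $G=G_1\circ b_a$ and the new weight satisfy
\begin{equation}\label{eq:centred}
|w-G|\leq\kappa w
\end{equation}
almost everywhere on $\T$. To prove (a), we must show that $\|\log f\|_{\Lambda_s}\leq C$ under the assumption \eqref{eq:centred}.

Taking Poisson integrals in \eqref{eq:centred}, we get $|W-G|\leq\kappa W$ in $\D$. Therefore
\begin{equation}\label{eq:sector}
(1-\kappa)W\leq|G|\leq(1+\kappa)W\qquad\text{and}\qquad|\arg G|\leq\arcsin\kappa<\frac{\pi\kappa}{2}.
\end{equation}
In particular $G$ has positive real part and is outer. Since $h$ is outer as well, the boundary inequalities
\begin{equation}\label{eq:Gh}
(1-\kappa)|h|^2\leq|G|\leq(1+\kappa)|h|^2
\end{equation}
persist in $\D$. By \eqref{eq:sector} even $G^{1/\kappa}$ has positive real part, so the Schwarz--Pick lemma gives $|G'(z)/G(z)|\leq2\kappa/(1-|z|^2)$. Integrating along a radius, we find that
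\begin{equation}\label{eq:distortion}
\left|\frac{G(\rho z)}{G(z)}\right|^{\pm1}\leq\left(2\,\frac{1-\rho|z|}{1-|z|}\right)^{\kappa},\qquad0\leq\rho\leq1.
\end{equation}
In the remainder of the proof of (a), the letter $a$ denotes a variable point of $\D$.

\subsection*{The upper bound}
From \eqref{eq:sector}, \eqref{eq:distortion} with $\rho=0$, and $W(0)=1$, we get $W(z)\leq C(1-|z|)^{-\kappa}$. Since $|f|^p\leq W$ and $1/p=1+s$, this implies
\[|f(z)|\leq CW(z)(1-|z|)^{-\kappa s}.\]
By \eqref{eq:DRS} we may use Lemma~\ref{lem:pointwise} with $t=s$. Then \eqref{eq:W} becomes the hypothesis of Lemma~\ref{lem:bootstrap} with $\sigma=(1-\kappa)s>0$. Hence $|h|^2\leq W\leq C$. Inserting this into \eqref{eq:hn} with $n=\lfloor s\rfloor+1$ and using \eqref{eq:FR}, we arrive at
\begin{equation}\label{eq:hsmooth}
\|h\|_{\Lambda_s}\leq C.
\end{equation}

\subsection*{The lower bound}
As $h$ is bounded and $q>1$, we get from \eqref{eq:sector} and \eqref{eq:Gh} that $|h|^q\leq C|h|\leq C\mre\sqrt{G}$. The last function is harmonic, so \eqref{eq:hn} with $n=1$ and the Poisson formula give
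\[|h'(a)|\leq C\int_0^1\frac{|G(r^2a)|^{1/2}}{1-r|a|}(1-r)^{s-1}\,dr.\]
By \eqref{eq:distortion} and \eqref{eq:Gh}, we have $|G(r^2a)|\leq C|h(a)|^2(1-r|a|)/(1-|a|)$. Let $\varepsilon=\min(s,1)/2$. Since $(1-r|a|)^{-1/2}\leq(1-r)^{-\varepsilon}(1-|a|)^{\varepsilon-1/2}$, it follows that
\[\left|\frac{h'(a)}{h(a)}\right|\leq\frac{C}{(1-|a|)^{1/2}}\int_0^1\frac{(1-r)^{s-1}}{(1-r|a|)^{1/2}}\,dr\leq C(1-|a|)^{\varepsilon-1}.\]
The right-hand side is integrable along radii, and $|h(0)|^2\geq(1-\kappa)/(1+\kappa)$ by \eqref{eq:sector} and \eqref{eq:Gh}. Hence $|h|\geq1/C$ in $\D$. Together with \eqref{eq:hsmooth} this bounds $\log h$, and hence $\log f$, in $\Lambda_s$. Part (a) is proved.

\subsection*{A local uniqueness lemma}
The proof of (b) uses (a) to show that every serious competitor is uniformly close to the proposed extremal. The following lemma then finishes the argument.

\begin{lemma}\label{lem:local}
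There is an absolute constant $c>0$ with the following property. Let $f$ be a function of unit norm in $H^p$ which is continuous and zero-free in the closed disc, and let $w=|f|^p$ on $\T$. Suppose that
\[\beta=\frac p4\big(p-(2-p)\omega\big)>0,\qquad\text{where}\qquad\omega=1-\frac{\min w}{\max w}.\]
If $\|F\|_{H^p}=1$, $\|F/f-1\|_{H^\infty}\leq c\beta$ and $\left|\int_\T(F/f)w\,dm\right|\geq1$, then $F/f$ is constant.
\end{lemma}

\begin{proof}
Write $F/f=\lambda(1+\psi)$ with $\lambda=\int(F/f)w\,dm$. Then $\int\psi w\,dm=0$ and $\|\psi\|_{H^\infty}\leq2c\beta$. Let $\chi$ be a unimodular multiple of $\psi$ with $\int\chi^2w\,dm\geq0$. By Parseval's identity, $2\|\mim\chi\|_{L^2(\T)}^2\geq\|\chi-\mre\chi(0)\|_{H^2}^2$. Hence
\begin{multline*}
\int_\T|\psi|^2w\,dm-\left|\int_\T\psi^2w\,dm\right|=2\int_\T(\mim\chi)^2w\,dm\\
\geq(1-\omega)\int_\T|\chi-\mre\chi(0)|^2w\,dm\geq(1-\omega)\int_\T|\psi|^2w\,dm,
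\end{multline*}
where the last step uses $\int\chi w\,dm=0$. Now \eqref{eq:taylor} and $|\lambda|\geq1$ give
\[1=|\lambda|^p\int_\T|1+\psi|^pw\,dm\geq1+\big(\beta-O(c\beta)\big)\int_\T|\psi|^2w\,dm.\]
If $c$ is small enough, this forces $\psi=0$.
\end{proof}

\subsection*{Final part in the proof of Theorem~\ref{thm:main}}
In (b) we may omit the isometry $U_a$. It suffices to take an arbitrary sequence $g_n\to0$ in $\Lambda_s$ and to prove that $f_n=e^{g_n}/\|e^{g_n}\|_{H^p}$ is the unique extremal of a functional for all large $n$. The functions $h_n=f_n^{p/2}$ tend to $1$ in $\Lambda_s$. For $F$ in $H^\infty$, define
\[L_n(F)=\int_\T\frac{F}{f_n}|f_n|^p\,dm=F(0)h_n(0)^{-q}+\langle Fh_n^{-q},h_n-1\rangle.\]
By \eqref{eq:pairing} and \eqref{eq:DRS}, the functionals $L_n$ extend boundedly to $H^p$ and converge in norm to evaluation at $0$. Clearly $L_n(f_n)=1$. We claim that for large $n$, every $F$ in $\E_p$ with $|L_n(F)|\geq1$ is a constant multiple of $f_n$. In view of \eqref{eq:norming}, the claim implies that $\|L_n\|=1$ and that $f_n$ is the only extremal.

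If the claim fails, then along a subsequence there are functions $F_n$ in $\E_p$ with $|L_n(F_n)|\geq1$ and $F_n/f_n$ non-constant. We may assume that $F_n(0)>0$, and then $F_n(0)\to1$. By (a) we have $F_n=U_{a_n}e^{u_n}$ with $\|u_n\|_{\Lambda_s}\leq M_p$. Since $F_n(0)\leq e^{M_p}(1-|a_n|^2)^{1/p}$, the points $a_n$ stay in a compact subset of $\D$. A further subsequence of $(F_n)$ therefore converges uniformly in the closed disc to a zero-free function $F$ with $F(0)=\|F\|_{H^p}=1$. Parseval's identity for $F^{p/2}$ shows that $F\equiv1$. Thus $F_n/f_n\to1$ uniformly, while the number $\beta$ associated with $f_n$ tends to $p^2/4$. This contradicts Lemma~\ref{lem:local}. \qed

\section{Proof of Theorem~\ref{thm:measures}}\label{sec:measures}
The necessity follows from Lemma~\ref{lem:dictionary} and Theorem~\ref{thm:main}(a).

For the sufficiency, suppose that $w$ is strictly positive and H\"older continuous of order $0<t<1$. Let $h$ be an outer function with $|h|^2=w$ on $\T$. By Privalov's theorem on conjugate functions, $\log h$ is in $\Lambda_t$. Consider exponents $p$ so close to $1$ that $s\leq t/2$. In this section the constants depend on $w$ and $t$, but not on $p$.

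Set $f_p=h^{2/p}$, and for $F$ in $H^\infty$ set
\[L^{(p)}(F)=\int_\T\frac{F}{f_p}w\,dm=\langle Fh^{-q},h\rangle.\]
By \eqref{eq:pairing} we have $|L^{(p)}(F)|\leq C\|F\|_{B_t}$. If $\|F\|_{H^p}\leq1$, then $|F(z)|^p\leq(1-|z|)^{-1}$, so
\begin{equation}\label{eq:subcritical}
|F(z)|(1-|z|)^{t-1}\leq|F(z)|^p(1-|z|)^{t/2-1}.
\end{equation}
The region $|z|\geq r$ thus contributes at most $C(1-r)^{t/2}$ to $\|F\|_{B_t}$. It follows that $L^{(p)}$ extends boundedly to $H^p$ and is continuous on the unit ball with respect to locally uniform convergence. Hence it has an extremal $F_p$. Moreover, $\|L^{(p)}\|\geq L^{(p)}(f_p)=1$.

We apply Lemma~\ref{lem:pointwise} to $F_p$ and $L^{(p)}/\|L^{(p)}\|$. By \eqref{eq:W}, \eqref{eq:subcritical} and Lemma~\ref{lem:bootstrap} with $\sigma=t/2$, we get $|F_p|\leq C$. Then \eqref{eq:hn} with $n=1$ and \eqref{eq:FR} bound $F_p^{p/2}$ in $\Lambda_t$, so that $\|F_p\|_{\Lambda_t}\leq C$. The family $(F_p)$ is therefore relatively compact in the disc algebra.

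Let $F$ be a limit point as $p\to1$. Since $\|F_p\|_{H^p}=1\leq L^{(p)}(F_p)$, we have
\[\int_\T|F|\,dm=1\leq\int_\T F\,\frac{\overline{h}}{h}\,dm.\]
Consequently $F/h^2=|F|/w\geq0$ on $\T$. A function in $H^\infty$ with real boundary values is constant, so $F=h^2$. We conclude that $F_p/f_p\to1$ uniformly as $p\to1$.

The number $\beta$ of Lemma~\ref{lem:local} associated with $f_p$ tends to $(1-\omega)/4>0$. Hence $F_p/f_p$ is constant for $p$ close to $1$. Then $f_p$ is in $\E_p$, and \eqref{eq:J} holds by Lemma~\ref{lem:dictionary}. \qed

\section{Proof of Theorem~\ref{thm:kernels}}\label{sec:kernels}
The upper estimate is trivial. The family $(K_a)$ is invariant under rotations, so by \eqref{eq:rotations} it is enough to prove the lower estimate for a functional $L$ of norm $1$ which has an extremal $f$. Since $L(K_a)=(L\circ U_a)(1)$, our task is to show that $|L(1)|\geq1-3p$ when \eqref{eq:centred} holds.

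The function $\psi=f(0)/f-1$ is in $H^\infty$ by Theorem~\ref{thm:main}. It vanishes at the origin, so $\int\psi G\,dm=0$. Using \eqref{eq:first}, \eqref{eq:centred} and $|f(0)|\leq1$, we get
\[|f(0)L(1)-1|=\left|\int_\T\psi\,(w-G)\,dm\right|\leq\kappa\int_\T|\psi|w\,dm\leq\kappa\left(1+\int_\T w^{-s}\,dm\right).\]
Since $s\kappa=(1-p)/(2-p)<1/2$, we see from \eqref{eq:sector} that the bounded analytic function $G^{-s}$ satisfies $|G^{-s}|\leq\sqrt2\mre G^{-s}$. Therefore
\[\int_\T w^{-s}\,dm\leq\sqrt2\,\frac{(1+\kappa)^s}{|G(0)|^{s}}\leq\sqrt2\left(\frac{1+\kappa}{1-\kappa}\right)^s=\sqrt2\left(1+\frac1s\right)^s<\sqrt2\,e<4.\]
Hence $|L(1)|\geq1-5\kappa\geq1-3p$ for $p<1/3$.

For the final assertion, take $L(f)=f'(0)$. By \cite[Thm.~4.1]{BBSS} and by calculus, respectively,
\[\|L\|=\sqrt{\frac2p}\left(1-\frac p2\right)^{\frac1p-\frac12}\qquad\text{and}\qquad\sup_{a\in\D}|L(K_a)|=\sqrt{\frac2p}\left(1+\frac p2\right)^{-\frac1p-\frac12}.\]
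The second quantity divided by the first is $1-p/4+O(p^2)$. \qed

\section{Proof of Theorem~\ref{thm:bergman}}\label{sec:bergman}
Let $f$ be an extremal of a functional $L$ of norm $1$ on $A^p$, and set $d\mu=|f|^p\,dA$. The counterpart of \eqref{eq:DRS}, due to Shapiro \cite{Shapiro}, is
\begin{equation}\label{eq:shapiro}
|L(g)|\leq C\|g\|_{B_{2s+1}},\qquad g\in A^p.
\end{equation}
We will also use that every analytic function $g$ and every $a$ in $\D$ satisfy
\begin{equation}\label{eq:cauchy}
\int_\D\frac{|g'(z)|(1-|z|)^{2s}}{|1-\overline{a}z|}\,dA(z)\leq C\int_\D\frac{|g(z)|(1-|z|)^{2s-1}}{|1-\overline{a}z|}\,dA(z).
\end{equation}
This follows from Fubini's theorem and Cauchy's estimate in the discs $D_z$ with centre $z$ and radius $(1-|z|)/2$.

\subsection*{The choice of $a$}
We sweep $\mu$ to the boundary by setting $w(\zeta)=\int_\D P_z(\zeta)\,d\mu(z)$. For a polynomial $\varphi$, \eqref{eq:first} and subharmonicity give
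\[\left|\int_\T\varphi w\,dm\right|^p=|L(\varphi f)|^p\leq\int_\D|\varphi|^p\,d\mu\leq\int_\T|\varphi|^pw\,dm.\]
By Lemma~\ref{lem:dictionary} and \eqref{eq:comparable}, there is a point $a$ such that $w\leq CP_a$ almost everywhere. The map $g\mapsto K_a^2\cdot(g\circ b_a)$ is an isometric involution of $A^p$. Applying it to $f$ pushes both $\mu$ and $w\,dm$ forward by $b_a$. We may therefore assume that $w\leq C$, and we have to prove that $|f|\leq C$.

From now on $a$ is again a variable point, and $\chi_a(z)=(1+\overline{a}z)/(1-\overline{a}z)$. We have $\int\mre\chi_a\,d\mu=\int P_aw\,dm\leq C$. Since $\mre\chi_a$ is positive in $\D$ and comparable to $(1-|a|)^{-1}$ in $D_a$, we get $\mu(D_a)\leq C(1-|a|)$. By subharmonicity $|f(a)|^p\leq C(1-|a|)^{-1}$, which we record as
\begin{equation}\label{eq:bgrowth}
|f(z)|\leq C|f(z)|^p(1-|z|)^{-s}.
\end{equation}

To go further we vary the domain. If $\tau\colon\D\to\D$ is univalent and $f_\tau=(f\circ\tau)(\tau')^{2/p}$, then $\|f_\tau\|_{A^p}^p=\mu(\tau(\D))\leq1$. Hence
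\begin{equation}\label{eq:domain}
\mu\big(\D\setminus\tau(\D)\big)\leq1-\|f_\tau\|_{A^p}\leq1-|L(f_\tau)|\leq|L(f-f_\tau)|.
\end{equation}

\subsection*{The $H^p$ estimate}
Let $M(r)=\int_\T|f(r\zeta)|^p\,dm(\zeta)$ and $\ell(r)=L(f(r\,\cdot))$. Then $|\ell|\leq1$ and $\ell(r)\to1$ as $r\to1$. Since $M$ is increasing, \eqref{eq:domain} with $\tau(z)=\rho z$ yields
\begin{equation}\label{eq:M}
(1-\rho)M(\rho)\leq|1-\rho^{2/p}\ell(\rho)|\leq\frac2p(1-\rho)+\int_\rho^1|\ell'(u)|\,du.
\end{equation}
Here $\ell'(u)=L(zf'(uz))$. For $u\geq1/2$ we use \eqref{eq:shapiro}, then \eqref{eq:cauchy} with $a=0$, and then \eqref{eq:bgrowth}, to obtain
\[|\ell'(u)|\leq C\int_\D|f(uz)|(1-|z|)^{2s-1}\,dA(z)\leq C\int_0^1M(ur)(1-r)^{s-1}\,dr.\]
Let $\eta=1/N$, where $N=\lceil2/s\rceil$. Suppose that $M(r)\leq C(1-r)^{-\gamma}$ for some $\eta\leq\gamma\leq1$. As $(1-ur)^{-\gamma}\leq(1-r)^{-\eta}(1-u)^{\eta-\gamma}$ and $\eta<s$, we get $|\ell'(u)|\leq C(1-u)^{\eta-\gamma}$. Then \eqref{eq:M} gives $M(\rho)\leq C(1-\rho)^{-(\gamma-\eta)}$. We may start with $\gamma=1$, and $N$ steps lead to $\|f\|_{H^p}\leq C$.

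\subsection*{Final part in the proof of Theorem~\ref{thm:bergman}}
Let $W$ be the Poisson integral of the boundary values of $|f|^p$, so that $|f|^p\leq W$ and $W(0)\leq C$. Fix $a$ in $\D$ and set
\[\tau_\varepsilon(z)=z\exp\big(-\varepsilon\chi_a(z)\big).\]
Let $\varepsilon>0$ be small, depending on $a$. Then $|\tau_\varepsilon'-1|\leq1/2$ in $\D$, so $\tau_\varepsilon$ is univalent, and we use the principal branch of $(\tau_\varepsilon')^{2/p}$. Moreover $|\tau_\varepsilon(z)|\leq|z|$, and $|1-\overline{a}\tau_\varepsilon(z)|\leq2|1-\overline{a}z|$.

The set $\tau_\varepsilon(\D)$ omits every point $r\zeta$ with $\zeta$ in $\T$ and $1-\varepsilon P_a(\zeta)/2<r<1$. Indeed, if such a point were equal to $\tau_\varepsilon(z)$, then $z=\zeta+O_a(\varepsilon)$, and hence
\[r\leq\exp\big(-\varepsilon\mre\chi_a(z)\big)=1-\varepsilon P_a(\zeta)+O_a(\varepsilon^2),\]
which is impossible for small $\varepsilon$. Since $f$ has radial limits almost everywhere, Fatou's lemma, \eqref{eq:domain} and \eqref{eq:shapiro} give
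\[W(a)\leq\liminf_{\varepsilon\to0^+}\frac{\mu(\D\setminus\tau_\varepsilon(\D))}{\varepsilon}\leq C\limsup_{\varepsilon\to0^+}\left\|\frac{\partial f_{\tau_\varepsilon}}{\partial\varepsilon}\right\|_{B_{2s+1}}.\]
We have $\partial\tau_\varepsilon/\partial\varepsilon=-\chi_a\tau_\varepsilon$, as well as $|\chi_a(z)|\leq2|1-\overline{a}z|^{-1}$ and $|\chi_a'(z)|\leq2|1-\overline{a}z|^{-2}$. With $\xi=\tau_\varepsilon(z)$, it follows that
\[\left|\frac{\partial f_{\tau_\varepsilon}(z)}{\partial\varepsilon}\right|(1-|z|)^{2s}\leq C\left(\frac{|f'(\xi)|}{|1-\overline{a}\xi|}+\frac{|f(\xi)|}{|1-\overline{a}\xi|^2}\right)(1-|\xi|)^{2s},\]
where $C$ does not depend on $a$. We integrate, change variables to $\xi$, and apply \eqref{eq:cauchy} and \eqref{eq:bgrowth}. The result is
\[W(a)\leq C\int_\D\frac{|f(\xi)|(1-|\xi|)^{2s-1}}{|1-\overline{a}\xi|}\,dA(\xi)\leq C\int_\D\frac{W(\xi)(1-|\xi|)^{s-1}}{|1-\overline{a}\xi|}\,dA(\xi).\]
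Lemma~\ref{lem:bootstrap} now shows that $|f|^p\leq W\leq C$. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{}
Suppose that $L(f)$ depends only on the first $k+1$ coefficients of $f$, where $k\geq1$. By \eqref{eq:euler}, $h=f^{p/2}$ is a polynomial of degree at most $k$. By \eqref{eq:comparable}, the polynomial $R(z)=(1-\overline{a}z)h(z)$ satisfies $\max_\T|R|\leq e^{pM_p}\min_\T|R|$. Bernstein's inequality gives $|R(r\zeta)-R(\zeta)|\leq(r^{k+1}-1)\max_\T|R|$ for $r\geq1$ and $\zeta$ in $\T$. Hence $h$ has no zeros with $|z|^{k+1}<1+e^{-pM_p}$. The representation \eqref{eq:finite} therefore holds with $B$ constant and
\[|\alpha_j|\leq1-\frac{c_p}{k},\]
where $c_p>0$ is independent of both $k$ and $L$.

For the coefficient functionals and $p<1/3$, Theorem~\ref{thm:kernels} reads
\[(1-3p)\,C(k,p)\leq\binom{k+2/p-1}{k}\left(\frac{kp}{kp+2}\right)^{\frac k2}\left(\frac{2}{kp+2}\right)^{\frac1p}\leq C(k,p),\]
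uniformly in $k$. Our method does not produce the exact value of $C(k,p)$.

\subsection{}
An extremal is exactly as smooth as its functional. Let $L=\langle\cdot,\varphi\rangle$ have norm $1$, let $f$ be an extremal, and let $t>s$. If $\varphi$ is in $\Lambda_t$, then \eqref{eq:pairing}, \eqref{eq:hn} and \eqref{eq:FR} show that $h$ is in $\Lambda_t$, and so is $f$ by \eqref{eq:comparable}. Conversely, if $f$ is in $\Lambda_t$, then so is $h$. In this case $L(g)=\langle gh^{-q},h\rangle$ is bounded on $B_t$, so $\varphi$ is in $\Lambda_t$. This may be compared with the theorem of Carleson and Jacobs \cite{CJ} on the smoothness of best uniform approximants, which concerns the problem dual to the one in $H^1$.

\subsection{}
By a theorem of de Leeuw and Rudin \cite{dLR}, every function in the unit ball of $H^1$ is an average of outer functions of unit norm. For $p<1$ a far smaller set suffices: every function in the unit ball of $H^p$ is the barycentre of a probability measure on $\E_p\cup\{0\}$.

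To see this, note first that $\E_p\cup\{0\}$ is compact with respect to locally uniform convergence. Indeed, by Theorem~\ref{thm:main} any sequence in $\E_p$ has a subsequence which either tends to $0$ locally uniformly (when $|a|\to1$) or converges uniformly to a zero-free function, and the latter is in $\E_p$ by Lemma~\ref{lem:dictionary}. The barycentres therefore form a compact convex set. A function in the unit ball of $H^p$ lying outside this set could be separated from it by a continuous linear functional, contrary to \eqref{eq:norming}.

Note also that if a non-zero bounded operator from $H^p$ into any Banach space attains its norm at a unit vector $f$, then $f$ is in $\E_p$, by the Hahn--Banach theorem in the target space. Theorem~\ref{thm:main}(a) thus applies to the extremals of all such inequalities.

\subsection{}
Kulikov \cite{Kulikov} proved the sharp form $s\int_\D|g|(1-|z|^2)^{s-1}\,dA\leq\|g\|_{H^p}$ of the Hardy--Littlewood inequality. Together with the reproducing formula
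\[g=q\int_\D g(a)K_a\,(1-|a|^2)^{s-1}\,dA(a),\]
it gives the lower estimate of Theorem~\ref{thm:kernels} with the factor $(1-p)/(2-p)$, for all $0<p<1$. As $p\to0$ that factor tends to $1/2$ rather than to $1$.

\subsection{}
We do not know the best constants in Theorem~\ref{thm:main}, and our $\delta_p$ comes from a compactness argument. In the Bergman space we have only the upper half of \eqref{eq:comparable}. The proof of outerness has no analogue there, since a function which is real on $\T$ need not be real in $\D$. Guided only by the analogy with Theorem~\ref{thm:main}, we propose the following substitute.

\begin{conjecture}
For $0<p<1$, the number of zeros in $\D$ of an extremal in $A^p$ is bounded by a constant which depends only on $p$.
\end{conjecture}

\end{document}
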